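% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1 \NoRunningHeads \NoBlackBoxes

\topmatter
\title Spectral multiplicities in infinite measure: a short proof \endtitle
\abstract
We give a short self-contained proof of a theorem of Danilenko and Ryzhikov: every non-empty $E\subset\Bbb N$ is the set of spectral multiplicities of an ergodic multiply recurrent transformation preserving an infinite measure. The transformation is a single Abelian group extension of a rotation.
\endabstract
\endtopmatter
\document

\head 0. Introduction \endhead

Let $T$ be an invertible transformation preserving an infinite $\sigma$-finite measure $\mu$ on a standard Borel space. Its Koopman operator $U_TF:=F\circ T$ is unitary in $L^2(\mu)$. We write $\Cal M(T)$ for the (non-empty) essential range of the multiplicity function of $U_T$. Multiple recurrence of $T$ means that whenever $\mu(Y)>0$ and $q\in\Bbb N$, the set $Y\cap T^kY\cap\cdots\cap T^{qk}Y$ has positive measure for some $k>0$.

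The spectral multiplicity problem asks
$$
\text{\it which sets are of the form $\Cal M(T)$ with $T$ ergodic?}\tag0-1
$$
It was first studied for probability preserving maps, on the functions of zero mean. There the work of \cite{Os}, \cite{Ro}, \cite{G--L}, \cite{KwL} led to a realization of all sets containing $1$, and that of \cite{KaL}, \cite{Da1} to a realization of all sets containing $2$. In infinite measure, Danilenko and Ryzhikov gave a full answer to \thetag{0-1}.

\proclaim{Theorem 0.1 \rom{(\cite{DaR1})}}
For every non-empty $E\subset\Bbb N$, one can find an infinite measure preserving transformation $T$ which is ergodic, multiply recurrent and satisfies $\Cal M(T)=E$.
\endproclaim

The only earlier proof known to us is the original one. The survey \cite{Da2} follows it, and the mixing version in \cite{DaR2} takes it as an input. It starts from a compact Abelian extension of a rank-one map $R$, built by cutting and stacking. The trivial character of the fiber produces an unwanted multiplicity $1$, which is removed by taking the product with a symmetric power of $R$. One must then prove simplicity of the spectrum for tensor products, as well as ergodicity and multiple recurrence for Cartesian powers and their extensions.

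Two changes make all of this unnecessary.
\roster
\item"---" We put the infinite measure in the {\it fiber}, as a factor $\Bbb Z^m$ with $m=\min E$. The trivial character is then a null set in the dual group. Its place is taken by a torus $\Bbb T^m$, on which the cyclic shift of coordinates yields multiplicity $m$.
\item"---" We write down an action of a group in which a union of tori is dense, and take for $T$ a topological generator. The symmetry of the cocycle becomes an identity. One lemma on weak limits then gives ergodicity, multiple recurrence and the required simplicity of spectrum.
\endroster

Several ingredients are borrowed, although we prove all of them below. Producing multiplicities from an automorphism of the fiber goes back to \cite{Os}, \cite{Ro}, \cite{G--L}, and passing to a quotient of the fiber goes back to \cite{KwL}. A cyclic symmetry was used in another way in \cite{Ag} to obtain homogeneous spectrum. Lemmata 1.1 and 1.2 adapt the Algebraic Lemma of \cite{Da1} and its proof. Orbit averages occur as weak limits in \cite{Da1} and \cite{DaR1}. Lemma 2.1 is Rolewicz's argument for monotheticity \cite{Rol}.

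\head 1. Notation and two algebraic lemmata \endhead

We identify $\Bbb T=\Bbb R/\Bbb Z$ with $[0,1)$ and write $|s|$ for the distance from $s\in\Bbb T$ to $0$. Besides Fourier analysis on Abelian groups and Kronecker's density theorem, we use two textbook facts.
\roster
\item"(F1)" A unitary operator in a separable Hilbert space has a simple spectrum if its commutant is commutative.
\item"(F2)" Let a countable family of bounded Borel functions on a standard $\sigma$-finite measure space separate points and be closed under complex conjugation. Then a bounded operator in $L^2$ that commutes with multiplication by each of these functions is itself a multiplication operator.
\endroster

Let $G:=\Bbb F_2[t,t^{-1}]$ be the discrete additive group of Laurent polynomials over the field with two elements. By a {\it class} of a subgroup $H\subset G$ we mean a set $H\cap\{t^ih\mid i\in\Bbb Z\}$ with $0\ne h\in H$. The classes partition $H\setminus\{0\}$.

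\proclaim{Lemma 1.1} Every $E'\subset\{2,3,\dots\}$ is the set of cardinalities of the classes of some subgroup $H\subset G$.
\endproclaim

\demo{Proof}
If $E'=\emptyset$, take $H=\{0\}$. Otherwise let $k_1,k_2,\dots$ be an infinite sequence whose set of values is $E'$. The {\it width} of a non-zero polynomial is the difference between its largest and smallest exponents. Multiplication by $t$ preserves it.

Let $K\subset\Bbb F_2[t]$ be a subgroup consisting of polynomials of degree at most $d$, and let $0\ne h\in K$. Put $h':=t^{2d+1}h$ and enlarge $K$ to the group $K\cup(K+h')$. The polynomials $g+h'$ with $0\ne g\in K$ have width greater than $d$, so they are wider than $h'$ and than the non-zero elements of $K$. They also have a common degree. Hence each of them forms a class by itself. Thus the enlargement adds one element to the class of $h$, keeps the other classes of $K$ intact, and creates a finite non-zero number of new classes, all singletons.

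Start with $K=\{0,1\}$. At stage $j$, choose a singleton class among those created earliest, and bring its cardinality up to $k_j$ by $k_j-1$ enlargements. Since $k_j\ge2$, a singleton is always available for the next stage. Every class is chosen exactly once and does not change afterwards. So the union $H$ of these groups is as required.
\qed
\enddemo

From now on we fix $E$, put $m:=\min E$, and let $H$ be given by Lemma 1.1 for $E':=E\setminus\{m\}$. Consider the mutually dual groups
$$
A:=\Bbb Z^m\times\Bbb F_2^{\Bbb Z}\quad\text{and}\quad\widehat A=\Bbb T^m\times G.
$$
Let $v$ be the automorphism of $A$ which shifts the coordinates in both factors, cyclically in the first. We choose the direction so that the dual automorphism $\widehat v\chi:=\chi\circ v$ is
$$
\widehat v(z,h)=(\rho z,th),\quad\text{where }\rho(z_1,\dots,z_m):=(z_m,z_1,\dots,z_{m-1}).
$$
The $v$-periodic points form a countable dense subgroup $\Cal A\subset A$. For $a\in\Cal A$ and $\chi\in\widehat A$, let
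$$
l_a(\chi):=\frac1p\sum_{i=0}^{p-1}\chi(v^ia),
$$
where $p>0$ is any period of $a$. Clearly $\overline{l_a}=l_{-a}$.

\proclaim{Lemma 1.2} If $l_a(\chi)=l_a(\chi')$ for all $a\in\Cal A$, then $\chi$ and $\chi'$ lie on one $\widehat v$-orbit.
\endproclaim

\demo{Proof}
Let $\chi=(z,h)$ and $\chi'=(z',h')$, where all exponents of $h$ and $h'$ are in $[-d,d]$. Take a multiple $p>4d$ of $m$. The sums $\sum_{i=0}^{p-1}\widehat v^i\chi$ and $\sum_{i=0}^{p-1}\widehat v^i\chi'$ agree on the group
$$
\{a\in A\mid v^pa=a\}=\Bbb Z^m\times\{p\text{-periodic sequences}\}.
$$
Distinct characters are linearly independent, so $\chi'=\widehat v^i\chi$ on this group for some $i$. We may assume $|i|\le p/2$. Thus $z'=\rho^iz$, and $h'-t^ih$ annihilates all $p$-periodic sequences. The exponents of $h'-t^ih$ differ by at most $p/2+2d<p$, so they are distinct modulo $p$. Hence $h'=t^ih$.
\qed
\enddemo

\head 2. Construction of the cocycle and the rotation \endhead

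The base of our skew product is $X:=\Bbb T^{\Bbb N}$, and the fiber is $B:=\Bbb Z^m\times\widehat H$. Let $\mu$ be the Haar measure of $X\times B$. It is infinite because $m\ge1$. Since $\widehat B=\Bbb T^m\times H$ is an open subgroup of $\widehat A$, the group $B$ is a quotient of $A$. For $a\in A$ and $b\in B$, we write $b+a$ for the sum of $b$ and the image of $a$. We identify $\Bbb T^n$ with the subgroup $\Bbb T^n\times\{0\}\times\{0\}\times\cdots$ of $X$.

Let $(a_n)_{n\ge1}$ be a sequence in $\Cal A$ that takes each value in $\Cal A$ infinitely often, and let $p_n$ be a period of $a_n$. Define step functions $f_n:\Bbb T\to A$ by
$$
f_n(y):=j\cdot v^ia_n\quad\text{if }\ \frac{in+j}{np_n}\le y<\frac{in+j+1}{np_n},\quad 0\le i<p_n,\ 0\le j<n.
$$
For such $y,i,j$ we have
$$
\align
f_n(y+1/p_n)&=vf_n(y),\tag2-1\\
f_n(y+1/(np_n))-f_n(y)&=v^ia_n\quad\text{unless }j=n-1.\tag2-2
\endalign
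$$

For $\gamma\in X$, put $\|\gamma\|:=\sum_n np_n|\gamma_n|$. Then $\Gamma:=\{\gamma\in X\mid\|\gamma\|<\infty\}$ is a group with the invariant metric $\|\gamma-\gamma'\|$. For $\gamma\in\Gamma$ and $x\in X$, let
$$
\alpha_\gamma(x):=\sum_{n\ge1}\big(f_n(x_n+\gamma_n)-f_n(x_n)\big).
$$
Since $f_n$ has at most $np_n$ jumps, the $n$-th term vanishes outside a set of measure at most $np_n|\gamma_n|$. By the Borel--Cantelli lemma, the sum has only finitely many non-zero terms at a.e\. $x$. Moreover, $\alpha_\gamma=0$ outside a set of measure at most $\|\gamma\|$. Clearly $\alpha_{\gamma+\gamma'}(x)=\alpha_\gamma(x)+\alpha_{\gamma'}(x+\gamma)$ a.e. Hence the maps
$$
T_\gamma(x,b):=(x+\gamma,b+\alpha_\gamma(x))
$$
are invertible and preserve $\mu$, and their Koopman operators $U_\gamma$ form a representation of $\Gamma$.

This representation is strongly continuous. Indeed, if $F(x,b)=\phi(x)\psi(b)$ with $\phi\in L^\infty(X)$ and $\psi\in L^2(B)$, then
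$$
\|U_\gamma F-F\|_2\le\big(\|\phi(\cdot+\gamma)-\phi\|_2+2\|\phi\|_\infty\|\gamma\|^{1/2}\big)\|\psi\|_2\to0
$$
as $\|\gamma\|\to0$, and such $F$ span a dense subspace.

\proclaim{Lemma 2.1} There is $\theta\in\Gamma$ such that $1,\theta_1,\theta_2,\dots$ are rationally independent and the closure of $\{k\theta\mid k>0\}$ in $\Gamma$ contains $\bigcup_n\Bbb T^n$.
\endproclaim

\demo{Proof}
Put $N_0:=1$. At step $n$, choose $\theta_n$ rationally independent of $1,\theta_1,\dots,\theta_{n-1}$ and so small that $N_{n-1}np_n|\theta_n|<2^{-n}$. By Kronecker's theorem, there is $N_n\ge N_{n-1}$ such that the points $k(\theta_1,\dots,\theta_n)$, $1\le k\le N_n$, form a $2^{-n}$-net in $(\Bbb T^n,\|\cdot\|)$.

The resulting $\theta$ is in $\Gamma$, and $\sum_{r>n}rp_r|k\theta_r|<2^{-n}$ whenever $1\le k\le N_n$. So each point of $\Bbb T^n$ is within $2^{1-n}$ of a positive multiple of $\theta$. As the tori $\Bbb T^n$ increase, the lemma follows.
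\qed
\enddemo

We will show that $T:=T_\theta$ satisfies Theorem 0.1. For $a\in A$, let $V_aF(x,b):=F(x,b+a)$. For $a\in\Cal A$ of period $p$, let $L_a:=\frac1p\sum_{i=0}^{p-1}V_{v^ia}$.

\proclaim{Lemma 2.2} The weak closure of $\{U_T^k\mid k>0\}$ contains
\roster
\item"\rom{(i)}" $U_\gamma$ for each $\gamma\in\bigcup_n\Bbb T^n$, in particular the identity,
\item"\rom{(ii)}" $L_a$ for each $a\in\Cal A$.
\endroster
\endproclaim

\demo{Proof}
Lemma 2.1 and strong continuity give (i).

Let $\gamma(n)\in\Bbb T^n$ have $n$-th coordinate $s_n:=1/(np_n)$ and all other coordinates $0$. Suppose that $F,F'\in L^2(\mu)$ depend only on $b$ and finitely many coordinates of $x$. Then for all large $n$,
$$
\langle U_{\gamma(n)}F,F'\rangle=\int_{\Bbb T}\langle V_{f_n(y+s_n)-f_n(y)}F,F'\rangle\,dy.
$$
The exceptional set in \thetag{2-2} has measure $1/n$, so this integral differs from $\langle L_{a_n}F,F'\rangle$ by at most $\frac2n\|F\|_2\|F'\|_2$. Such $F,F'$ are dense in $L^2(\mu)$. Hence $U_{\gamma(n)}\to L_a$ weakly along the infinite set $\{n\mid a_n=a\}$, and (ii) follows from (i).
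\qed
\enddemo

\head 3. Ergodicity and multiple recurrence of $T$ \endhead

\proclaim{Proposition 3.1} $T$ is ergodic and multiply recurrent.
\endproclaim

\demo{Proof}
Let $Y$ be a $T$-invariant set. Take non-negative $F,F'\in L^2(\mu)$ supported on $Y$ and on its complement respectively. Then $\langle U_T^kF,F'\rangle=0$ for all $k$. By Lemma 2.2(ii), $\langle L_aF,F'\rangle=0$ for $a\in\Cal A$. This is an average of non-negative terms, so $\langle V_aF,F'\rangle=0$. By continuity, the same holds for all $a\in A$. Thus $Y$ is invariant under all translations of the fiber, i.e\. $Y=Y_0\times B$ mod $0$. The set $Y_0$ is invariant under the rotation by $\theta$, which is ergodic by rational independence. Hence $Y$ is null or conull.

Now let $Y$ be any set with $0<\mu(Y)<\infty$, and let $q\in\Bbb N$. By Lemma 2.2(i), there is $k>0$ with $\mu(Y\setminus T^kY)<\mu(Y)/q^2$. For $1\le j\le q$ we get
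$$
\mu(Y\setminus T^{jk}Y)\le j\mu(Y\setminus T^kY)<\mu(Y)/q.
$$
Therefore $\mu(Y\cap T^kY\cap\cdots\cap T^{qk}Y)>0$.
\qed
\enddemo

\head 4. Proof of Theorem 0.1 \endhead

In view of Proposition 3.1, only $\Cal M(T)$ is left to compute. Endow $\widehat A=\Bbb T^m\times G$ with the product of Lebesgue and counting measures, which is $\widehat v$-invariant. For $\gamma\in\Gamma$, define a unitary operator in $L^2(X\times\widehat A)$ by
$$
\widetilde U_\gamma F(x,\chi):=\chi(\alpha_\gamma(x))F(x+\gamma,\chi).
$$
For a Borel set $D\subset\widehat A$, let $W_D$ be the restriction of $\widetilde U_\theta$ to $L^2(X\times D)$. The Fourier transform in $b$ maps $L^2(\mu)$ onto $L^2(X\times\widehat B)$. It turns $U_\gamma$ into the restriction of $\widetilde U_\gamma$, and $L_a$ into multiplication by $l_a(\chi)$. In particular, $U_T$ is unitarily equivalent to $W_{\widehat B}$.

\proclaim{Lemma 4.1} Let $D\subset\widehat A$ be a Borel set of positive measure.
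\roster
\item"\rom{(i)}" $W_D$ and $W_{\widehat vD}$ are unitarily equivalent.
\item"\rom{(ii)}" If $D\subset\widehat B$ and $D$ meets every $\widehat v$-orbit in at most one point, then $W_D$ has a simple spectrum.
\endroster
\endproclaim

\demo{Proof}
(i) Let $\beta:=(1/p_n)_{n\ge1}\in X$. By \thetag{2-1}, $\alpha_\theta(x+\beta)=v\alpha_\theta(x)$. Hence the unitary operator
$$
SF(x,\chi):=F(x+\beta,\widehat v^{-1}\chi)
$$
commutes with $\widetilde U_\theta$. It maps $L^2(X\times D)$ onto $L^2(X\times\widehat vD)$.

(ii) Let $Q$ and $Q'$ be bounded operators in $L^2(X\times D)$ commuting with $W_D$. Fix $n$. By Lemma 2.2, they commute with
$$
\widetilde U_\gamma\ \ (\gamma\in\Bbb T^n)\quad\text{and multiplication by }l_a\ \ (a\in\Cal A).\tag4-1
$$
Let $P_n$ be the orthogonal projection onto the subspace $\Cal H_n$ of functions of $(x_1,\dots,x_n,\chi)$. This subspace is invariant under the operators \thetag{4-1} and their adjoints. So $P_nQP_n$ and $P_nQ'P_n$ also commute with \thetag{4-1}.

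For $\gamma\in\Bbb T^n$ we have $\alpha_\gamma(x)=f(x+\gamma)-f(x)$, where $f(x):=f_1(x_1)+\cdots+f_n(x_n)$. Thus multiplication by $\chi(f(x))$ conjugates $\widetilde U_\gamma$ on $\Cal H_n$ to the translation by $\gamma$. Follow this multiplication by the Fourier transform in $x_1,\dots,x_n$. This identifies $\Cal H_n$ with $L^2(\Bbb Z^n\times D)$, and the operators \thetag{4-1} with multiplication by the functions
$$
(r,\chi)\mapsto\exp(2\pi\sqrt{-1}\,r\cdot\gamma)\quad\text{and}\quad(r,\chi)\mapsto l_a(\chi).
$$
By Lemma 1.2, these functions separate the points of $\Bbb Z^n\times D$, even if only rational $\gamma$ are used. By (F2), $P_nQP_n$ and $P_nQ'P_n$ become multiplication operators, so they commute with each other. Since $P_n\to I$ strongly, $QQ'=Q'Q$. Now apply (F1).
\qed
\enddemo

\demo{Proof of Theorem 0.1}
Let $C_1,C_2,\dots$ be the classes of $H$ (there are none if $E=\{m\}$). Pick $h_j\in C_j$ and put
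$$
\alignat2
D_0&:=\{z\in[0,1)^m\mid z_1<z_i\text{ for all }i\ne1\}\times\{0\},&\qquad k_0&:=m,\\
D_j&:=\Bbb T^m\times\{h_j\},&\qquad k_j&:=\#C_j\quad(j\ge1).
\endalignat
$$
Up to a null set, $\Bbb T^m\times\{0\}$ is the disjoint union of the $k_0$ sets $\widehat v^iD_0$, $0\le i<m$. For $j\ge1$, the set $\Bbb T^m\times C_j$ is a disjoint union of $k_j$ sets of the form $\widehat v^iD_j$. Together these sets partition $\widehat B$ mod $0$. By Lemma 4.1(i), $U_T$ is unitarily equivalent to
$$
\bigoplus_{j\ge0}\big(\underbrace{W_{D_j}\oplus\cdots\oplus W_{D_j}}_{k_j\text{ times}}\big).\tag4-2
$$

The set $D:=\bigsqcup_{j\ge0}D_j$ meets every $\widehat v$-orbit in at most one point. Indeed, $t^ih_j=h_{j'}$ forces $j=j'$ and $i=0$, and at most one cyclic shift of $z$ has its strictly smallest coordinate in the first place. By Lemma 4.1(ii), $W_D=\bigoplus_jW_{D_j}$ has a simple spectrum. Hence the operators $W_{D_j}$, which act in non-zero spaces, have simple spectra and pairwise singular maximal spectral types. We conclude from \thetag{4-2} and the choice of $H$ that
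$$
\Cal M(T)=\{k_j\mid j\ge0\}=\{m\}\cup(E\setminus\{m\})=E.
$$
\qed
\enddemo

\Refs
\widestnumber\key{DaR2}

\ref\key Ag \by O. N. Ageev \paper The homogeneous spectrum problem in ergodic theory \jour Invent. Math. \vol 160 \yr 2005 \pages 417--446 \endref

\ref\key Da1 \by A. I. Danilenko \paper On new spectral multiplicities for ergodic maps \paperinfo arXiv:0904.4808 \endref

\ref\key Da2 \bysame \paper A survey on spectral multiplicities of ergodic actions \paperinfo arXiv:1104.1961 \endref

\ref\key DaR1 \by A. I. Danilenko and V. V. Ryzhikov \paper Spectral multiplicities for infinite measure preserving transformations \paperinfo arXiv:0905.3486 \endref

\ref\key DaR2 \bysame \paper Mixing constructions with infinite invariant measure and spectral multiplicities \paperinfo arXiv:0908.1643 \endref

\ref\key G--L \by G. R. Goodson, J. Kwiatkowski, M. Lema\'nczyk and P. Liardet \paper On the multiplicity function of ergodic group extensions of rotations \jour Studia Math. \vol 102 \yr 1992 \pages 157--174 \endref

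\ref\key KaL \by A. Katok and M. Lema\'nczyk \paper Some new cases of realization of spectral multiplicity function for ergodic transformations \jour Fund. Math. \vol 206 \yr 2009 \pages 185--215 \endref

\ref\key KwL \by J. Kwiatkowski, Jr., and M. Lema\'nczyk \paper On the multiplicity function of ergodic group extensions, II \jour Studia Math. \vol 116 \yr 1995 \pages 207--215 \endref

\ref\key Os \by V. I. Oseledets \paper On the spectrum of ergodic automorphisms \jour Soviet Math. Dokl. \vol 7 \yr 1966 \pages 776--779 \endref

\ref\key Ro \by E. A. Robinson, Jr. \paper Ergodic measure preserving transformations with arbitrary finite spectral multiplicities \jour Invent. Math. \vol 72 \yr 1983 \pages 299--314 \endref

\ref\key Rol \by S. Rolewicz \paper Some remarks on monothetic groups \jour Colloq. Math. \vol 13 \yr 1964 \pages 27--28 \endref

\endRefs
\enddocument
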